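\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\Ren}{\mathcal R}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\,\|\,}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}

\title{Sharp Rates for Langevin Monte Carlo from Poincar\'e to Log-Sobolev}
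\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high-accuracy complexity of Langevin Monte Carlo (LMC) for targets on $\R^d$ that satisfy a Lata\l{}a--Oleszkiewicz inequality of order $\alpha$ and whose potential has an $s$-H\"older gradient. Let $\kappa$ be the condition number and $R_0$ the initial R\'enyi divergence of order $q$. For $0<s<1$ and small $\varepsilon$, the worst-case number of constant-size steps needed to reach divergence $\varepsilon$ is
$\kappa\,(qR_0)^{2/\alpha-1}(qd^s/\varepsilon)^{1/(1+s)}$, up to logarithms. For $s=1$ it is larger by the factor $\min\{\kappa,d\}^{1/2}$. We also give an upper bound for every accuracy and every $s\in[0,1]$. It holds uniformly in time and uses neither convexity nor dissipativity. For a smooth target with a Poincar\'e inequality and $R_0=d$, it lowers the bound $\kappa^2d^3/\varepsilon$ of Chewi, Erdogdu, Li, Shen and Zhang to $(\kappa d)^{3/2}/\sqrt\varepsilon$, which is optimal for $\kappa\le d$.
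\end{abstract}

\section{Introduction}

Let $\pi\propto e^{-V}$ be a probability density on $\R^d$. The Langevin diffusion
\begin{equation}\label{eq:sde}
\D X_t=-\nabla V(X_t)\,\D t+\sqrt2\,\D B_t
\end{equation}
converges to $\pi$ at a speed governed by the functional inequalities that $\pi$ satisfies. Langevin Monte Carlo is its Euler scheme with step size $h>0$,
\begin{equation}\tag{$\mathsf{LMC}$}
x_{(k+1)h}=x_{kh}-h\nabla V(x_{kh})+\sqrt{2h}\,\xi_k ,
\end{equation}
where the $\xi_k$ are independent standard Gaussian vectors. We write $\mu_{kh}$ for the law of $x_{kh}$. We ask how many iterations are needed when the only information about the target is a functional inequality and a H\"older bound on $\nabla V$.

\paragraph{Guarantees under functional inequalities.}
Vempala and Wibisono~\cite{VW19} gave a bound in KL divergence under a log-Sobolev inequality and a Lipschitz gradient. Chewi, Erdogdu, Li, Shen and Zhang~\cite{CELSZ} treated R\'enyi divergences, $s$-H\"older gradients with $s\in(0,1]$, and the Lata\l{}a--Oleszkiewicz inequalities, which run from Poincar\'e ($\alpha=1$) to log-Sobolev ($\alpha=2$). Put $\beta:=2/\alpha-1$, and let $\kappa$ be the condition number defined in Section~\ref{sec:fi}. For a fixed R\'enyi order, their main theorem~\cite[Theorem 7]{CELSZ} gives
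\begin{equation}\label{eq:old}
N=\widetilde O\bigl(d\,(\kappa R_0^\beta)^{1+1/s}\,\varepsilon^{-1/s}\bigr)
\end{equation}
iterations, provided that the first moment of $\pi$ and an auxiliary initial divergence are not too large. The proof compares path measures by Girsanov's theorem, so the step size has to shrink as the time horizon grows. The method was carried over to weak Poincar\'e inequalities in~\cite{MFHBE23}. To our knowledge, \eqref{eq:old} has remained the best bound for LMC under these hypotheses.

\paragraph{Cancellation between steps.}
In other settings, the marginals of the Euler scheme are known to be more accurate than its paths. A KL error of order $h^2$ was proved in~\cite{MFWB22} under a Lipschitz Hessian and dissipativity. Pedrotti and Whalley~\cite{PW26} recently obtained a Wasserstein bias of order $h\sqrt d$ for smooth strongly convex potentials, with no third derivatives. They use a Poisson equation to exhibit a cancellation among the local errors. Related arguments apply to composite potentials~\cite{XZ26} and to midpoint methods~\cite{CCLZ26}, again under strong convexity and in Wasserstein distance. For bounded or H\"older drifts, the weak order $(1+s)/2$, in some cases up to an arbitrarily small loss, appears in~\cite{BJ22,Hol22,FM24}. Those results concern a fixed dimension and a fixed time horizon.

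\paragraph{Other algorithms.}
Proximal samplers have better guarantees than LMC under isoperimetry~\cite{CCSW22,FYC23,CCDR26,Guo26}. This paper is about LMC itself, and its lower bounds say nothing about such methods.

\subsection{Contributions}

\paragraph{An upper bound that is uniform in time.}
Theorem~\ref{thm:main} bounds the R\'enyi error at all large times, with a step size that does not depend on the initialization. For fixed $q$, the resulting complexity improves the exponents of $d$, $\kappa$ and $\varepsilon$ in~\eqref{eq:old} for every $(\alpha,s)$, and that of $R_0$ for every $\alpha<2$. The side conditions disappear, and Lipschitz potentials ($s=0$) are covered.

\paragraph{Matching lower bounds.}
For $s\in(0,1]$ and $\varepsilon$ below an explicit inverse polynomial threshold, we match the upper bound in $d,\kappa,q,R_0$ and $\varepsilon$ simultaneously (Corollary~\ref{cor:sharp}). We also show that for $s<1$ the threshold cannot be removed in general. Table~\ref{tab} summarizes the rates, and Section~\ref{sec:concl} lists the regimes that we do not settle.

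\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\hline
Setting & \cite{CELSZ} & This paper & Shown optimal\\
\hline
$0<s\le1$ & $d(\kappa R_0^\beta)^{1+1/s}/\varepsilon^{1/s}$ & $\kappa R_0^\beta(\kappa d^s/\varepsilon)^{1/(1+s)}$ & \\
$0<s<1$, small $\varepsilon$ & $d(\kappa R_0^\beta)^{1+1/s}/\varepsilon^{1/s}$ & $\kappa R_0^\beta(d^s/\varepsilon)^{1/(1+s)}$ & yes\\
$s=1$, $\kappa\le d$, $R_0=d$ & $\kappa^2d^{4/\alpha-1}/\varepsilon$ & $\kappa^{3/2}d^{2/\alpha-1/2}/\sqrt\varepsilon$ & yes\\
$s=0$, $\alpha=1$ & none & $\kappa^2R_0/\varepsilon$ & up to a factor $\kappa$\\
\hline
\end{tabular}
\caption{Iterations needed for R\'enyi error $\varepsilon$ of a fixed order, without logarithms.}\label{tab}
\end{table}

\subsection{Notation and organization}

The letters $K$ and $c$ denote large and small positive universal constants, which may change from line to line unless they carry a subscript. We write $x\lesssim y$ for $x\le Ky$. A tilde hides powers of logarithms of $d,\kappa,q,R_0$ and $1/\varepsilon$. The Euclidean and Frobenius norms are written $|\cdot|$. For functions, $\norm\cdot_p$ and $\ip\cdot\cdot$ refer to $\pi$, and for random variables $\norm\cdot_p$ refers to the underlying probability. We set $\pi(f)=\int f\,\D\pi$ and
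\[
\Ren_q(\mu\mm\pi):=\frac1{q-1}\log\Bigl\lVert\frac{\D\mu}{\D\pi}\Bigr\rVert_q^q .
\]

Section~\ref{sec:fi} gives the hypotheses, Section~\ref{sec:results} the results, and Section~\ref{sec:ex} some examples. The proofs are outlined in Section~\ref{sec:overview} and given in Section~\ref{sec:proofs}. Two auxiliary lemmas are in the appendix.

\section{Functional inequalities and smoothness}\label{sec:fi}

Fix $\alpha\in[1,2]$, so that $\beta=2/\alpha-1\in[0,1]$. Our first hypothesis is the inequality of Lata\l{}a and Oleszkiewicz~\cite{LO00}: for all smooth $f$ and all $p\in(1,2)$,
\begin{equation}\label{eq:loi}\tag{$\mathsf{LOI}$}
\norm f_2^2-\norm f_p^2\le C_{\mathsf{LOI}}\,(2-p)^{1-\beta}\,\norm{\nabla f}_2^2 .
\end{equation}
We use the following known facts.
\begin{itemize}
\item \eqref{eq:loi} implies the Poincar\'e inequality with constant $C_{\mathsf{LOI}}$ and is equivalent to it when $\alpha=1$. For every $\alpha$, it follows from a log-Sobolev inequality, with $C_{\mathsf{LOI}}\lesssim C_{\mathsf{LSI}}$~\cite{LO00}.
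\item \eqref{eq:loi} tensorizes, and the density proportional to $e^{-|x|^\alpha}$ on $\R$ satisfies it with a universal constant~\cite{LO00}. Adding to $V$ a function bounded by $M$ multiplies the constant by at most $e^{2M}$~\cite{Cha04}.
\item \eqref{eq:loi} implies the super Poincar\'e inequality~\cite[Remark 5.16]{Goz10}
\begin{equation}\label{eq:sp}
\norm g_2^2\le\frac{96\,C_{\mathsf{LOI}}}{\log(e+S)^{1-\beta}}\,\norm{\nabla g}_2^2+S\,\norm g_1^2,\qquad S\ge1 .
\end{equation}
\end{itemize}

Our second hypothesis is that, for some $s\in[0,1]$,
\begin{equation}\label{eq:holder}\tag{$\mathsf H_s$}
|\nabla V(x)-\nabla V(y)|\le L\,|x-y|^s\qquad\text{for all }x\ne y .
\end{equation}
When $s=0$, this means that $V$ is locally Lipschitz and that $\nabla V$ is a Borel version of its gradient with this property. The two hypotheses are compatible only if $\alpha\le1+s$~\cite{CELSZ}.

The condition number is $\kappa:=C_{\mathsf{LOI}}L^{2/(1+s)}$. \emph{From now on we rescale space so that $L=1$ and $C_{\mathsf{LOI}}=\kappa$.} For general $L$, replace $h$ by $L^{2/(1+s)}h$ in the statements. If $\bar x$ is the mean of $\pi$, integration by parts and the Poincar\'e inequality give
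\[
d=\int(\nabla V(x)-\nabla V(\bar x))\cdot(x-\bar x)\,\D\pi\le(d\kappa)^{(1+s)/2}.
\]
Hence we always have
\begin{equation}\label{eq:kmin}
\kappa\ge d^{(1-s)/(1+s)}\ge1 .
\end{equation}
For $s<1$, the dependence on $d$ therefore cannot be studied at fixed $\kappa$, and we track both parameters.

\section{Main results on Langevin Monte Carlo}\label{sec:results}

Throughout, $q\ge2$, $R_0\ge1$ and $0<\varepsilon\le1$.

\subsection{Upper bounds}

Put $\Lambda:=d^{2s/(1+s)}$ and
\begin{equation}\label{eq:B}
\mathsf B(h):=d^sh^{1+s}\,(1+\kappa h^s)+h^2\Lambda\min\{\kappa^s,\Lambda\}.
\end{equation}

\begin{theorem}\label{thm:main}
There are universal constants $c_0,K>0$ with the following property. Assume~\eqref{eq:loi} and~\eqref{eq:holder}, and let $\Ren_q(\mu_0\mm\pi)\le R_0$. Let $h\in(0,1]$ satisfy
\begin{equation}\label{eq:stab}
\bigl(q+\log(1/h)\bigr)^{13}\,\kappa\,d^sh^{1+s}\le c_0 ,
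\end{equation}
and put $\bar R:=R_0+\log(2q/\varepsilon)$. Then
\[
\Ren_q(\mu_{Nh}\mm\pi)\le\varepsilon+Kq\,\mathsf B(h)
\qquad\text{whenever}\qquad
Nh\ge K\kappa\,\bigl\{\log(q/\varepsilon)+(q\bar R)^\beta\log q\,\log\bar R\bigr\}.
\]
\end{theorem}

Given $d,\alpha,s,\kappa,q,R_0,\varepsilon$, call a pair $(h,N)$ with $N\ge1$ \emph{admissible} if $\Ren_q(\mu_{Nh}\mm\pi)\le\varepsilon$ for every target satisfying~\eqref{eq:loi} and~\eqref{eq:holder} and every $\mu_0$ with $\Ren_q(\mu_0\mm\pi)\le R_0$. Let $N^\star$ be the least $N$ that occurs in an admissible pair.

\begin{corollary}\label{cor:upper}
For all $s\in[0,1]$,
\[
N^\star=\widetilde O\Bigl(\kappa\,(qR_0)^\beta\,\bigl(\kappa d^s\max\{q/\varepsilon,\,q^{13}\}\bigr)^{1/(1+s)}\Bigr).
\]
\end{corollary}

The exponent $13$ has not been optimized. Because of it, the bounds of~\cite{CELSZ} can be smaller than Corollary~\ref{cor:upper} when $q$ is large compared with all the other parameters.

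\subsection{Lower bounds and the optimal complexity}

By~\eqref{eq:kmin}, the condition on $\kappa$ below is necessary up to the constant.

\begin{theorem}\label{thm:lower}
There is a universal constant $K_0$ such that the following holds when $\alpha\le1+s$, $\kappa\ge K_0d^{(1-s)/(1+s)}$, $R_0\ge K_0\log q$ and $\varepsilon\le1/(K_0q^2)$.
\begin{enumerate}
\item[(a)] For all $s\in[0,1]$, we have $N^\star\gtrsim\kappa\,(qR_0)^\beta\,(qd^s/\varepsilon)^{1/(1+s)}$.
\item[(b)] If $d\ge K_0$, and if $s=1$ or $\alpha=1$, then
\[
N^\star\gtrsim\kappa\,(qR_0)^\beta\,\Lambda\,\Bigl(\frac q\varepsilon\,\min\Bigl\{\frac{\kappa}{d^{2/(1+s)}},\frac1{\log d}\Bigr\}\Bigr)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Under the hypotheses of Theorem~\ref{thm:lower},
\[
N^\star=
\begin{cases}
\widetilde\Theta\bigl(\kappa\,(qR_0)^\beta\,(qd^s/\varepsilon)^{1/(1+s)}\bigr)
&\text{if }0<s<1\text{ and }\varepsilon\le q^{-12}\kappa^{-\frac{1+s}{s(1-s)}},\\[4pt]
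\widetilde\Theta\bigl(\kappa\,(qR_0)^\beta\,(qd\min\{\kappa,d\}/\varepsilon)^{1/2}\bigr)
&\text{if }s=1\text{ and }\varepsilon\le q^{-12}\min\{1,d/\kappa\}^2 .
\end{cases}
\]
\end{corollary}

For $s=1$, $\kappa\le d$ and fixed $q$, this covers every $\varepsilon$ below a constant. The first formula does not extend that far. Take $\alpha=1$ and $\kappa=d^{2/(1+s)}$, with $q$ and $\varepsilon$ fixed. Then Theorem~\ref{thm:lower}(b) exceeds the first formula by a factor of order $d^{s/(1+s)}/\sqrt{\log d}$.

\section{Examples}\label{sec:ex}

We fix $q$ and use a Gaussian initialization with $R_0=\widetilde O(d)$, as in~\cite[Appendix A]{CELSZ}. The rates come from Corollary~\ref{cor:upper}. They are unchanged by bounded perturbations of $V$ that preserve the order of the H\"older constant, so they apply to non-convex, non-product targets as well.

\begin{example}[smooth product potential]
For $V(x)=\sum_i(1+x_i^2)^{\alpha/2}$ we have $s=1$ and $\kappa=O(1)$. The bound $\widetilde O(d^{4/\alpha-1}/\varepsilon)$ of~\cite{CELSZ} becomes $\widetilde O(d^{2/\alpha-1/2}/\sqrt\varepsilon)$, which is its square root.
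\end{example}

\begin{example}[weakly smooth product potential]
For $V(x)=\sum_i|x_i|^\alpha$ we have $s=\alpha-1$ and $\kappa=O(d^{\beta})$. Here~\eqref{eq:old} reads $\widetilde O((d^{3-\alpha}/\varepsilon)^{1/(\alpha-1)})$, whose exponents diverge as $\alpha\downarrow1$. We obtain $\widetilde O(d^{\beta+2/\alpha^2}/\varepsilon^{1/\alpha})$, which is $\widetilde O(d^3/\varepsilon)$ uniformly over $\alpha\in[1,2]$.
\end{example}

\begin{example}[linear growth]
For $V(x)=\sqrt{1+|x|^2}$ we have $s=1$, $\alpha=1$ and $\kappa=O(d)$~\cite{Bob03}. The perturbation-stable bound in~\cite{CELSZ} is $\widetilde O(d^5/\varepsilon)$. We obtain $\widetilde O(d^3/\sqrt\varepsilon)$.
\end{example}

\section{Technical overview}\label{sec:overview}

This section is informal. Let $P$ be the kernel of LMC, let $Q_t$ be the semigroup of~\eqref{eq:sde}, and put $a^2=d^sh^{1+s}$. Girsanov's theorem charges $a^2$ for each step. We show that a block of about $1/h$ steps costs little more than a single step.

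\paragraph{Reversibility in place of smoothness.}
The drift error $\nabla V(X_t)-\nabla V(X_0)$ changes sign under time reversal. When it is tested against two functions, we can therefore symmetrize and gain an increment of one of them. Both functions can be arranged to have been smoothed by $Q_t$, so their increments are small. The required smoothing estimates are dimension-free, because a H\"older vector field is the sum of a Lipschitz field and a bounded field, with constants independent of $d$. Time reversal also controls the displacement over one step without any bound on $|\nabla V|$, through the Lyons--Zheng decomposition~\cite{LZ88}. This is why no moment condition appears.

\paragraph{Long times.}
The error of a block is bounded by about $a$ times the square root of the $L^p$ energy that the diffusion dissipates during that block. It can thus be absorbed in the dissipation once $\kappa a^2$ is small. As in~\cite{CELSZ}, the initial phase is handled by~\eqref{eq:sp}. We double the R\'enyi order in stages to obtain the factor $q^\beta$.

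\paragraph{The bias.}
The block estimate alone gives a bias of about $\kappa a^2$. To refine it, we test stationarity against the solution of a Poisson equation. Our use of this equation and of spectral calculus is close in spirit to~\cite{PW26,XZ26}. The outcome is that, to leading order, $\kappa$ enters the bias only through the variance of $h|\nabla V|^2$.

\paragraph{Lower bounds.}
A potential that oscillates at the scale $\sqrt h$ forces $qa^2\lesssim\varepsilon$. Oscillatory targets were used for a similar purpose in~\cite{CCLZ26}. A thick spherical shell, across which $|\nabla V|^2$ varies, gives a second constraint on $h$. A one-dimensional tail gives the lower bound on $Nh$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $V$ is smooth, with bounded derivatives of every order at least two. Indeed, let $V_\epsilon$ be the convolution of $V$ with an even smooth probability density supported in the ball of radius $\epsilon$. It has this regularity and satisfies~\eqref{eq:holder}, and $|V_\epsilon-V|\le\epsilon^{1+s}$. For small $\epsilon$ the hypotheses hold with $2\kappa$ and $R_0+1$. Since $\nabla V_\epsilon\to\nabla V$ almost everywhere and $\mu_0$ has a density, the laws of the iterates converge in total variation, by induction on $N$. The conclusion passes to the limit by lower semicontinuity of $\Ren_q$.

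Estimates for bounded operators are proved on $C_b^\infty$, which $Q_t$ preserves, and extended by density. Every function that we integrate by parts grows at most polynomially, as do its derivatives, and $\pi$ has all moments. We write
\[
b=-\nabla V,\qquad \dv_\pi F=\dv F+b\cdot F,\qquad \cL=\dv_\pi\nabla,\qquad D=P-Q_h ,
\]
and $\partial_F$ for the derivative along a vector field $F$. The process $(X_t)$ is the \emph{stationary} solution of~\eqref{eq:sde}, $\E_x$ is the expectation given $X_0=x$, and $\delta_tF:=F(X_t)-F(X_0)$. Finally, we set
\[
a:=(d^sh^{1+s})^{1/2},\qquad m:=4\bigl(q+\log(1/h)\bigr),\qquad r\in[2,m],\qquad p:=\frac r{r-1}\in(1,2].
\]
Note that $h\le a$. Condition~\eqref{eq:stab} says that $m^{13}\kappa a^2\le4^{13}c_0$. The constant $c_0$ is chosen last, so we use freely that $m^{13}\kappa a^2$ is below any given universal constant.

\subsubsection{Time reversal and Girsanov weights}

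Fix $t>0$. By reversibility, $\hat X_u=X_{t-u}$ solves~\eqref{eq:sde} on $[0,t]$, with a Brownian motion $\hat B$ that is independent of $X_t$. Subtracting and adding the two equations gives
\begin{equation}\label{eq:lz}
X_u-X_0=\frac{B_u-(\hat B_t-\hat B_{t-u})}{\sqrt2},\qquad
\int_0^tb(X_u)\,\D u=-\frac{B_t+\hat B_t}{\sqrt2}.
\end{equation}
Hence $\Xi:=\sup_{u\le t}|X_u-X_0|\le\Xi_++\Xi_-$, where $\Xi_+$ is independent of $X_0$, $\Xi_-$ is independent of $X_t$, and each has the law of $\sup_{u\le t}|B_u|$. In particular $\E\exp(\Xi_\pm^2/(Kdt))\le2$ and $\norm{\delta_tb}_4\lesssim(dt)^{s/2}$. In the same way, It\^o's formula gives
$\sqrt2\,\delta_tf=\int_0^t\nabla f(X_u)\cdot\D B_u-\int_0^t\nabla f(\hat X_u)\cdot\D\hat B_u$.
By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:bdg}
\norm{\delta_tf}_r\lesssim\sqrt{rt}\,\norm{\nabla f}_r .
\end{equation}

\begin{lemma}\label{lem:gir}
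Let $t\le h$, and let $(\theta_u)_{u\le t}$ be adapted with $|\theta_u|\le\Xi^s$. Put $M=2^{-1/2}\int_0^t\theta_u\cdot\D B_u$ and $G=\exp(M-\langle M\rangle/2)$. There is a universal constant $K_1\ge1$ such that
\[
\E\Bigl[|\rho(X_0)|\,(1+G^2)\,e^{\Xi^2/(K_1mdh)}\,|f(X_t)|\Bigr]\lesssim\norm\rho_r\norm f_p
\qquad\text{and}\qquad\norm{G-1}_4\lesssim a .
\]
\end{lemma}

\begin{proof}
We have $\langle M\rangle\le h\Xi^{2s}\le a^2(1+\Xi^2/(dh))$, so Novikov's condition holds. The variable $Z=\exp(4rM-8r^2\langle M\rangle)$ satisfies $\E[Z\mid X_0]\le1$, and $G^2\le Z^{1/(2r)}e^{4r\langle M\rangle}$. Since $4ma^2\le1/(K_1m)$,
\[
(1+G^2)\,e^{\Xi^2/(K_1mdh)}\lesssim(1+Z^{1/(2r)})\,\Phi_+\Phi_-,\qquad\Phi_\pm:=e^{4\Xi_\pm^2/(K_1mdh)} .
\]
Choose $K_1$ so that $\E\Phi_\pm^{2m}\le2$. Conditioning on $X_0$ and using Cauchy--Schwarz gives $\norm{\rho(X_0)(1+Z^{1/(2r)})\Phi_+}_r\lesssim\norm\rho_r$. By independence, $\norm{f(X_t)\Phi_-}_p\lesssim\norm f_p$. H\"older's inequality yields the first claim.

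Cauchy--Schwarz also gives $\E G^8\le(\E e^{120\langle M\rangle})^{1/2}\lesssim1$. Write $G-1=\int_0^tG_u\,\D M_u$. The Burkholder--Davis--Gundy and Doob inequalities then give $\norm{G-1}_4\lesssim\norm G_8\norm{\langle M\rangle^{1/2}}_8\lesssim a$.
\end{proof}

Let $G_t$ be the weight that corresponds to $\theta_u=b(X_0)-b(X_u)$. Under this weight the drift of $X$ is frozen at $b(X_0)$. Thus $Pf(x)=\E_x[G_hf(X_h)]$, and $P$ is bounded on $L^p$ by Lemma~\ref{lem:gir}. It\^o's formula for $Q_{h-t}f(X_t)$ under the weighted law gives
\begin{equation}\label{eq:duh}
Df=\int_0^hA_t\nabla Q_{h-t}f\,\D t,\qquad A_tF(x):=\E_x\bigl[G_t\,(b(x)-b(X_t))\cdot F(X_t)\bigr].
\end{equation}

\subsubsection{The error of one step}

\begin{lemma}\label{lem:step}
For $t\le h$, every function $\rho\in L^r$ and every vector field $F\in L^p$,
\[
|\ip\rho{A_tF}|\lesssim m^2a\,\norm\rho_r\bigl(\norm F_p+h^{-1/2}\norm{\delta_tF}_p\bigr)+r\,h^{s/2}\,\norm{\delta_t\rho}_r\norm F_p .
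\]
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $\omega=(2K_1m^2dh)^{s/2}$, so that $\omega\sqrt h\lesssim ma$. Let $\vartheta(x,y)$ be the projection of $b(x)-b(y)$ onto the centered ball of radius $\omega$. This function is antisymmetric, and it is $s$-H\"older in $y$ with constant one. Write $\vartheta=\vartheta(X_0,X_t)$, and let $\tilde G$ be the weight for $\theta_u=\vartheta(X_0,X_u)$.

Put $Y=\Xi^2/(K_1mdh)$. On $\{Y\le2m\}$ the truncation changes nothing. On $\{Y>2m\}$ we have $\Xi^s\le\omega e^{Y/2}\le\omega e^{Y-m}$. Since $e^{-m}\le\sqrt h$, Lemma~\ref{lem:gir} shows that $\ip\rho{A_tF}$ differs by $O(\omega\sqrt h\,\norm\rho_r\norm F_p)$ from
\begin{equation}\label{eq:three}
\E[\rho(X_0)\,\tilde G\,\vartheta\cdot\delta_tF]
+\E[\rho(X_0)(\tilde G-1)\,\vartheta\cdot F(X_0)]
+\E[\rho(X_0)\,\vartheta\cdot F(X_0)].
\end{equation}

\emph{The first two terms.} For every $x$, we have $(\E_x\tilde G^r)^{1/r}\le e^{rh\omega^2/4}\le2$, $\E_x\tilde G=1$ and $\E_x(\tilde G-1)^2\le h\omega^2$. The first term of~\eqref{eq:three} is therefore at most $2\omega\norm\rho_r\norm{\delta_tF}_p$ in absolute value. Put $\zeta(x)=\E_x[\vartheta]\cdot F(x)$. By Lemma~\ref{lem:aux}(i),
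\begin{equation}\label{eq:condvar}
\E_x\bigl(\vartheta\cdot F(x)-\zeta(x)\bigr)^2\lesssim h^s|F(x)|^2 .
\end{equation}
Hence the second term is $O(\omega\sqrt h\,\norm\rho_r\norm F_p)$.

\emph{The third term.} The pair $(X_0,X_t)$ is exchangeable and $\vartheta$ is antisymmetric, so this term equals
\begin{equation}\label{eq:sym}
-\tfrac12\E[\delta_t\rho\;\vartheta\cdot F(X_0)]-\tfrac12\E[\rho(X_t)\,\vartheta\cdot\delta_tF].
\end{equation}
It remains to bound $\norm{\vartheta\cdot F(X_0)}_p$. By~\eqref{eq:condvar} and exchangeability, both $\vartheta\cdot F(X_0)-\zeta(X_0)$ and $\vartheta\cdot F(X_t)+\zeta(X_t)$ have $L^p$ norm $O(h^{s/2}\norm F_p)$. Subtracting them and conditioning on $X_0$ gives
\[
\norm{(I+Q_t)\zeta}_p\lesssim h^{s/2}\norm F_p+\omega\norm{\delta_tF}_p .
\]
The operator $I-Q_t$ has norm at most $2$ on $L^1$ and at most $1$ on $L^2$. By the Riesz--Thorin theorem, its norm on $L^p$ is at most $2^{1-2/r}\le2-2/r$. Hence $\norm{(I+Q_t)\zeta}_p\ge(2/r)\norm\zeta_p$, and
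\[
\norm{\vartheta\cdot F(X_0)}_p\lesssim r\bigl(h^{s/2}\norm F_p+\omega\norm{\delta_tF}_p\bigr).
\]
Insert this in~\eqref{eq:sym}, and use $\norm{\delta_t\rho}_r\le2\norm\rho_r$ and $r\omega\lesssim m^2a/\sqrt h$.
\end{proof}

\subsubsection{Regularity of the semigroup}

For $\ell>0$, Lemma~\ref{lem:kirsz} gives a smooth $\ell^{s-1}$-Lipschitz field $b^{(\ell)}$ with $|b-b^{(\ell)}|\le3\ell^s$. For vector fields $\Phi$ and $F$, integration by parts gives
\begin{equation}\label{eq:ibp}
\bigl|\ip\Phi{\partial_F(b-b^{(\ell)})}\bigr|\le3\ell^s\,\pi\bigl(|\nabla\Phi|\,|F|+|\Phi|\,|\dv_\pi F|\bigr).
\end{equation}
This replaces a bound on the Hessian of $V$. Since $\nabla b$ is symmetric, we also have
\begin{equation}\label{eq:comm}
\nabla\cL v=\cL F+\partial_Fb\qquad\text{for }F=\nabla v .
\end{equation}
Define the dissipation and the norm modulo constants by
\[
\cN_\tau(f):=\bigl(\norm f_p^2-\norm{Q_\tau f}_p^2\bigr)^{1/2},\qquad\norm f_*:=\min_{z\in\R}\norm{f-z}_p .
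\]
The next lemma uses the $L^p$ energy method of Littlewood--Paley--Stein theory~\cite{Ste70}. The constant $t_0$ comes from Lemma~\ref{lem:aux}(ii).

\begin{lemma}\label{lem:reg}
Let $h\le\tau\le\min\{t_0,1/m\}$, $F_t=\nabla Q_tf$ and $\psi(t)=\sup_{u\le h}\norm{\delta_uF_t}_p$. Then
\[
\int_0^\tau\norm{F_t}_p^2\,\D t\le r\,\cN_\tau(f)^2,\qquad
\tau\norm{Q_\tau f}_*^2\le8r\kappa\,\cN_\tau(f)^2,\qquad
\int_0^\tau\psi(t)\,\D t\lesssim m^{3/2}\sqrt h\,\cN_\tau(f).
\]
\end{lemma}

\begin{proof}
For a scalar or vector function $F$, let $\cI(F)=\norm F_p^{2-p}\,\pi(|F|^{p-2}|\nabla F|^2)$. To avoid zeros, append a constant coordinate $\epsilon$ to $F$. This changes neither gradients nor increments, and we let $\epsilon\to0$ in the final inequalities, which do not involve $\cI$.

We first show that, with $X'$ an independent copy of $X_0$,
\begin{equation}\label{eq:mazur}
\norm{\nabla F}_p^2\le\cI(F),\qquad\norm{\delta_uF}_p^2\le16u\,\cI(F),\qquad\norm{F(X_0)-F(X')}_p^2\le16\kappa\,\cI(F).
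\end{equation}
The first bound is H\"older's inequality. For the others, put $\Theta=|F|^{p/2-1}F$. Then $|\nabla\Theta|^2\le|F|^{p-2}|\nabla F|^2$ and
\[
|F(x)-F(y)|\le2\max\{|\Theta(x)|,|\Theta(y)|\}^{2/p-1}\,|\Theta(x)-\Theta(y)| .
\]
If $Y$ and $Y'$ both have law $\pi$, H\"older's inequality now gives
$\norm{F(Y)-F(Y')}_p^2\le8\norm F_p^{2-p}\,\E|\Theta(Y)-\Theta(Y')|^2$.
The last expectation is at most $2u\norm{\nabla\Theta}_2^2$ for the pair $(X_0,X_u)$, by the spectral theorem. It is at most $2\kappa\norm{\nabla\Theta}_2^2$ for independent copies, by the Poincar\'e inequality. This proves~\eqref{eq:mazur}.

Next, put $\Phi=|F|^{p-2}F$. The Jacobian of $F\mapsto\Phi$ is symmetric, with eigenvalues between $(p-1)|F|^{p-2}$ and $|F|^{p-2}$, and $p-1\ge1/r$. So if $\partial_tF=\cL F+H$, then
\begin{equation}\label{eq:energy}
\partial_t\norm F_p^2\le-\frac2r\,\cI(F)+2\norm F_p^{2-p}\ip\Phi H .
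\end{equation}
Applying this to $Q_tf$, with $H=0$, gives $\int_0^\tau\cI(Q_tf)\,\D t\le r\cN_\tau(f)^2/2$. The first two claims follow from~\eqref{eq:mazur}, because $\norm{Q_\tau f}_*\le\norm{Q_tf}_*\le\norm{Q_tf(X_0)-Q_tf(X')}_p$ for $t\le\tau$.

By~\eqref{eq:comm}, inequality~\eqref{eq:energy} also applies to $F=F_t$, with $H=\partial_Fb$. Use~\eqref{eq:ibp} with $\ell=1$, together with $|\nabla\Phi|\le|F|^{p-2}|\nabla F|$, to obtain
\[
\norm F_p^{2-p}\,|\ip\Phi H|\lesssim\norm F_p\bigl(\norm F_p+\cI(F)^{1/2}+\norm{\cL Q_tf}_p\bigr).
\]
Since $\ip\rho{\cL Q_tf}=-\ip{\nabla Q_{t/2}\rho}{F_{t/2}}$, Lemma~\ref{lem:aux}(ii) gives $\norm{\cL Q_tf}_p\lesssim t^{-1/2}\norm{F_{t/2}}_p$. Therefore
\[
\partial_t\norm{F_t}_p^2\le-\frac1r\,\cI(F_t)+Kr\norm{F_t}_p^2+Kt^{-1/2}\norm{F_t}_p\norm{F_{t/2}}_p .
\]
Multiply by $t$ and integrate over $[0,\tau]$. As $r\tau\le1$, this gives $\int_0^\tau t\,\cI(F_t)\,\D t\lesssim r\int_0^\tau\norm{F_t}_p^2\,\D t$. By~\eqref{eq:mazur} and the first claim,
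\[
\int_0^\tau t\,\psi(t)^2\,\D t\lesssim hr^2\,\cN_\tau(f)^2 .
\]
On $[h,\tau]$, the third claim follows by Cauchy--Schwarz, since $\log(\tau/h)\le m$. On $[0,h]$, it follows from $\psi(t)\le2\norm{F_t}_p$ and the first claim.
\end{proof}

\subsubsection{The error of a block}

Let $n_\star=\lfloor c_1m^{-3}/h\rfloor$, where $c_1$ is a small universal constant, and let $\tau_\star=n_\star h$. Since $h\le a$, we have $c_1m^{-3}/2\le\tau_\star\le c_1m^{-3}$.

\begin{proposition}\label{prop:block}
There is $\eta\lesssim m^{7/2}a$ such that, for $1\le n\le n_\star$ and $f\in L^p$,
\[
\norm{P^nf-Q_{nh}f}_p\le\eta\,\cN_{nh}(f).
\]
\end{proposition}

\begin{proof}
Write $\cN=\cN_{nh}(f)$. By~\eqref{eq:duh} and Lemma~\ref{lem:step},
\begin{equation}\label{eq:onestep}
|\ip\rho{DQ_{kh}f}|\lesssim\int_{kh}^{(k+1)h}\Bigl\{m^2a\norm\rho_r\Bigl(\norm{F_t}_p+\frac{\psi(t)}{\sqrt h}\Bigr)+mh^{s/2}\sup_{u\le h}\norm{\delta_u\rho}_r\,\norm{F_t}_p\Bigr\}\,\D t .
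\end{equation}
We use this in two ways. First, bound $\norm{\delta_u\rho}_r$ by $2\norm\rho_r$ and apply Lemma~\ref{lem:reg}. If $c_1$ is small enough, we get
\begin{equation}\label{eq:I}
\sum_{k<n}\norm{DQ_{kh}f}_p\le K\bigl(m^{7/2}a+m^{3/2}\sqrt{\tau_\star}\bigr)\,\cN\le\cN/2 .
\end{equation}
Second, replace $\rho$ in~\eqref{eq:onestep} by $Q_{jh}\rho$, where $j=n-k-1$. By~\eqref{eq:bdg} and Lemma~\ref{lem:aux}(ii), we have $\norm{\delta_uQ_{jh}\rho}_r\lesssim\sqrt{m/(j+1)}\,\norm\rho_r$ for $u\le h$, the case $j=0$ being trivial. Cauchy--Schwarz and Lemma~\ref{lem:reg} give
\begin{equation}\label{eq:II}
\Bigl\lVert\sum_{k<n}Q_{(n-k-1)h}DQ_{kh}f\Bigr\rVert_p
\lesssim m^{7/2}a\,\cN+m^2h^{s/2}\Bigl(\sum_{j<n}\frac h{j+1}\Bigr)^{1/2}\cN
\lesssim m^{7/2}a\,\cN .
\end{equation}
Define $\eta$ so that the last bound reads $\eta\cN/2$. By telescoping,
\[
P^n-Q_{nh}=\sum_{k<n}Q_{(n-k-1)h}DQ_{kh}+\sum_{k<n}\bigl(P^{n-k-1}-Q_{(n-k-1)h}\bigr)DQ_{kh}.
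\]
By induction on $n$, each operator in parentheses has norm at most $\eta$ on $L^p$. The claim follows from~\eqref{eq:I} and~\eqref{eq:II}.
\end{proof}

\subsubsection{Convergence to the invariant law}

Let $\gamma=\tau_\star/(18r\kappa)$. Then
\begin{equation}\label{eq:small}
\eta^2/\gamma\lesssim m^{11}\kappa a^2\le4^{13}c_0/m^2 .
\end{equation}

\begin{lemma}\label{lem:inv}
The kernel $P$ has an invariant law $\pi_h=(1+w)\,\pi$ with $\norm w_m\le1/(4m)$. Moreover, for all $n\ge0$,
\begin{equation}\label{eq:gap}
\norm{P^nf}_*\lesssim e^{-cnh/(r\kappa)}\norm f_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf P=P^{n_\star}$. Given a non-constant $f$, subtract a constant so that $\norm f_p=\norm f_*=:y$, and write $\norm{Q_{\tau_\star}f}_*=\theta y$. By Lemma~\ref{lem:reg},
\[
\frac{\tau_\star\theta^2y^2}{8r\kappa}\le\cN_{\tau_\star}(f)^2\le(1-\theta^2)\,y^2 ,
\]
which implies $1-\theta\ge\gamma$. Proposition~\ref{prop:block} and~\eqref{eq:small} now give
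\[
\norm{\mathsf Pf-Q_{\tau_\star}f}_p\le\eta\sqrt{2/\gamma}\,(1-\theta)\,y\le\frac{(1-\theta)\,y}{8m}.
\]
Hence $\norm{\mathsf Pf}_*\le y-(1-\theta)y/2$, and therefore
\[
\norm{\mathsf Pf}_*\le(1-\gamma/2)\norm f_*,\qquad
|\pi(\mathsf Pf)-\pi(f)|\le\frac{\norm f_*-\norm{\mathsf Pf}_*}{4m}.
\]
The first inequality gives~\eqref{eq:gap}, since $P^n$ has norm at most $1+\eta$ for $n\le n_\star$. The second telescopes along $\mathsf P^jf$. It shows that $\pi_h(f):=\lim_j\pi(\mathsf P^jf)$ exists and is within $\norm f_p/(4m)$ of $\pi(f)$. This functional is positive and maps $1$ to $1$, and the choice $r=m$ gives the bound on $w$. Finally, $\mathsf P^jf\to\pi_h(f)$ in $L^p$, so $\pi_h(Pf)=\lim_j\pi(P\mathsf P^jf)=\pi_h(f)$.
\end{proof}

Let $\sigma_k=\D\mu_{kh}/\D\pi-(1+w)$. This function has mean zero, and $\ip{\sigma_{k+n}}f=\ip{\sigma_k}{P^nf}$. By~\eqref{eq:gap}, for $r\le q$,
\begin{equation}\label{eq:decay}
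\norm{\sigma_{k+n}}_r\lesssim e^{-cnh/(r\kappa)}\norm{\sigma_k}_r .
\end{equation}
So far we have used only the Poincar\'e inequality. The next lemma uses the full strength of~\eqref{eq:loi}.

\begin{lemma}\label{lem:burn}
Let $r\le q$, $M>0$ and $\bar z\ge2$. Suppose that $\norm{\sigma_k}_{r/2}\le M$ and $\norm{\sigma_k}_r\le Me^{\bar z}$ for all $k\ge k_0$. Then $\norm{\sigma_k}_r\le eM$ whenever $(k-k_0)\,h\ge K\kappa\,(r\bar z)^\beta\log\bar z$.
\end{lemma}

\begin{proof}
Let $z_k=\log(\norm{\sigma_k}_r/M)$ and $\lambda(z)=r^{-\beta}z^{1-\beta}/(384\kappa)$. Suppose that $k\ge k_0+n_\star$ and that $z:=z_k\ge1$. Put
\[
f=\operatorname{sign}(\sigma_k)\,|\sigma_k|^{r-1}/\norm{\sigma_k}_r^{r-1},\qquad g=|f|^{p/2}.
\]
Then $\norm f_p=\norm g_2=1$ and $\norm g_1^2\le e^{-rz}$.

\emph{Decay along the diffusion.} Let $y(t)=\norm{Q_tg}_2^2$. Apply~\eqref{eq:sp} to $Q_tg$ with $S=e^{rz/2}/2$, and note that $\log(e+S)\ge rz/4$. This gives $y'\le-r\lambda(z)\,y$ as long as $y\ge e^{-rz/2}$. Since $\lambda(z)\le z/2$ and $y$ is non-increasing, $y(t)\le e^{-r\lambda(z)t}$ for all $t\le1$. By H\"older's inequality, $Q_t|f|\le(Q_tg^2)^{1-2/r}(Q_tg)^{2/r}$. A second application gives
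\begin{equation}\label{eq:ctsdecay}
\norm{Q_t|f|}_p\le y(t)^{1/r}\le e^{-\lambda(z)t},\qquad t\le1 .
\end{equation}

\emph{Decay along LMC.} We claim that $\norm{P^nf}_p\le e^{-cnh\lambda(z)}$ for some $1\le n\le n_\star$. Cauchy--Schwarz and Lemma~\ref{lem:gir} give
\[
|\ip\rho{Pf}|^2\le\E\bigl[|\rho(X_0)|\,G_h^2\,|f(X_h)|\bigr]\,\ip{|\rho|}{Q_h|f|}\lesssim\norm\rho_r^2\,e^{-h\lambda(z)} .
\]
So $n=1$ works if $h\lambda(z)$ exceeds a large universal constant. Otherwise, take $n=\min\{n_\star,\lceil1/(h\lambda(z))\rceil\}$. Then $x:=nh\lambda(z)$ satisfies $\gamma\lesssim x\lesssim1$, and $\theta:=\norm{Q_{nh}f}_p\le e^{-x}$ by~\eqref{eq:ctsdecay}. By~\eqref{eq:small}, $1-\theta\ge8\eta^2$. Proposition~\ref{prop:block} gives
\[
\norm{P^nf}_p\le\theta+\eta\sqrt{2(1-\theta)}\le(1+\theta)/2\le e^{-cx},
\]
which proves the claim.

\emph{Iteration.} Since $\norm{\sigma_k}_r=\ip{\sigma_{k-n}}{P^nf}$, we obtain $z_{k-n}\ge z+cnh\lambda(z)$. Let $\Psi(z)=\int_1^z\D u/\lambda(u)$. Because $cnh\lambda(z)\le z$ and $\lambda\le2\lambda(z)$ on $[z,2z]$, we have $\Psi(z_{k-n})\ge\Psi(z_k)+cnh/2$. Repeat this step until the index falls below $k_0+n_\star$. The result is
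\[
(k-k_0-n_\star)\,h\lesssim\Psi(\bar z)\lesssim\kappa\,(r\bar z)^\beta\log\bar z .
\]
Hence $z_k<1$ for all $k$ as in the statement.
\end{proof}

\subsubsection{The bias of the invariant law}

\begin{proposition}\label{prop:bias}
We have $\norm w_2^2\lesssim a^2(1+\kappa h^s)+h^2\var_\pi(|b|^2)\lesssim\mathsf B(h)$.
\end{proposition}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:aux}(iii). That lemma also gives
\begin{equation}\label{eq:hb}
h\,(1+\norm b_2)\lesssim h\sqrt\Lambda=a^{2/(1+s)}\le a .
\end{equation}

\emph{Two preliminary bounds.} For $g\in L^2$, Lemmas~\ref{lem:gir} and~\ref{lem:inv} give
\begin{equation}\label{eq:crude}
|\pi_h(Dg)|=\bigl|\E[(1+w(X_0))(G_h-1)\,\delta_hg]\bigr|\lesssim a\,\norm{\delta_hg}_2 .
\end{equation}
By invariance, $\frac12\norm{\delta_hw}_2^2=\pi_h((I-Q_h)w)=\pi_h(Dw)$. Together with the spectral theorem, this gives
\begin{equation}\label{eq:dw}
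\norm{\delta_tw}_2\le\norm{\delta_hw}_2\lesssim a,\qquad t\le h .
\end{equation}
Next, for a vector field $F$, integration by parts gives
$\norm{\dv_\pi F}_2^2=\pi(\operatorname{tr}[(\nabla F)^2])-\ip F{\partial_Fb}$.
By~\eqref{eq:ibp} with $\ell=1$, the last term is at most $\norm F_2^2+3\norm F_2(\norm{\nabla F}_2+\norm{\dv_\pi F}_2)$ in absolute value. Hence
\begin{equation}\label{eq:bochner}
\norm{\dv_\pi F}_2\lesssim\norm{\nabla F}_2+\norm F_2,\qquad
\norm{\nabla^2v}_2\lesssim\norm{\cL v}_2+\norm{\nabla v}_2 .
\end{equation}

\emph{The Poisson equation.} By the Poincar\'e inequality, the functions $g=(I-Q_h)f$ with $f\in C_b^\infty$ are dense among the mean-zero functions in $L^2$. Take such a $g$ with $\norm g_2=1$. Then
\[
\ip wg=\pi_h(Df)=\pi_h(Dg)+\pi_h(DQ_hf).
\]
The first term on the right is $O(a)$ by~\eqref{eq:crude}. By~\eqref{eq:duh}, the second is the average over $t\in[0,h]$ of $\pi_h(A_tF)$, where $F=\nabla v$ and $v=hQ_{2h-t}f$. Fix $t$. Since $x/(e^x-1)\le1$ for $x>0$, the spectral theorem gives $\norm{\cL v}_2\le1$. The Poincar\'e inequality and~\eqref{eq:bochner} then give
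\[
\norm F_2\le\sqrt\kappa,\qquad\norm{\delta_tF}_2\le\sqrt{2h}\,\norm{\nabla F}_2\lesssim\sqrt{h\kappa}.
\]
By Lemma~\ref{lem:step} with $r=2$, and by~\eqref{eq:dw},
\begin{equation}\label{eq:b1}
|\ip w{A_tF}|\lesssim m^2a\sqrt\kappa\,\norm w_2+ah^{s/2}\sqrt\kappa .
\end{equation}
It remains to estimate
\begin{equation}\label{eq:b2}
\pi(A_tF)=\ip{Q_tb-b}F-\E[(G_t-1)\,\delta_tb\cdot F(X_0)]-\E[(G_t-1)\,\delta_tb\cdot\delta_tF].
\end{equation}
In the middle term we may center $\delta_tb$ given $X_0$. Lemmas~\ref{lem:gir} and~\ref{lem:aux}(i) then bound it by $O(ah^{s/2}\sqrt\kappa)$. The last term is bounded by $\norm{G_t-1}_4\norm{\delta_tb}_4\norm{\delta_tF}_2\lesssim a^2\sqrt\kappa\le a$.

\emph{The main term.} Put $H=\int_0^tQ_ub\,\D u$, so that $\cL H=Q_tb-b$, and let $\bar b=b^{(\sqrt h)}$. By~\eqref{eq:hb}, the spectral theorem and the bound $\norm{\delta_ub}_2\lesssim(dh)^{s/2}$ for $u\le h$,
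\[
\norm H_2\lesssim a,\qquad
\norm{\nabla H}_2^2\le t\,\ip b{(I-Q_t)b}=\tfrac t2\norm{\delta_tb}_2^2\lesssim a^2,\qquad
\norm{H-t\bar b}_2\lesssim a\sqrt h .
\]
By~\eqref{eq:comm},
\[
\ip{\cL H}F=-\ip{\dv_\pi H}{\cL v}-\ip H{\partial_F(b-\bar b)}-\ip{H-t\bar b}{\partial_F\bar b}-t\,\ip{\bar b}{\partial_F\bar b}.
\]
The first term is $O(a)$ by~\eqref{eq:bochner}. The second is $O(ah^{s/2}\sqrt\kappa)$ by~\eqref{eq:ibp}. The third obeys the same bound, since $\bar b$ is $h^{(s-1)/2}$-Lipschitz. The fourth equals $\frac t2\ip{|\bar b|^2}{\cL v}$, and $\cL v$ has mean zero. As $|\bar b-b|\le3$, inequality~\eqref{eq:hb} bounds this term by $h\var_\pi(|b|^2)^{1/2}+O(a)$.

Combine these estimates with~\eqref{eq:b1} and~\eqref{eq:b2}, and take the supremum over $g$:
\[
\norm w_2\lesssim a+ah^{s/2}\sqrt\kappa+h\var_\pi(|b|^2)^{1/2}+m^2a\sqrt\kappa\,\norm w_2 .
\]
The last term is absorbed by the left side, which is finite by Lemma~\ref{lem:inv}.
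\end{proof}

\subsubsection{Finishing the proof}

We first pass from $\norm w_2$ to the R\'enyi divergence. On $\{w\le1/q\}$ we have $(1+w)^q-1-qw\le2q^2w^2$. By Lemma~\ref{lem:inv}, $\pi(w>1/q)\le(q\norm w_m)^m\le e^{-m}\le h^4$ and $\norm{1+w}_{2q}^q\le e$. By Cauchy--Schwarz, $\pi((1+w)^q)\le1+2q^2\norm w_2^2+eh^2$. Proposition~\ref{prop:bias} now yields
\begin{equation}\label{eq:renbias}
\Ren_q(\pi_h\mm\pi)\lesssim q\,\mathsf B(h).
\end{equation}

By~\eqref{eq:decay}, $\norm{\sigma_k}_q\lesssim e^{R_0}$ for all $k$. We may therefore take $\bar z=K\bar R$ in each use of Lemma~\ref{lem:burn} below.
\begin{enumerate}
\item Apply the lemma with $r=2$ and $M=2$. After time $O(\kappa\bar R^\beta\log\bar R)$, we have $\norm{\sigma_k}_2\le2e$.
\item By~\eqref{eq:decay}, after a further time $O(\kappa\log(q/\varepsilon))$, we have $\norm{\sigma_k}_2\le\varepsilon/(2q^2)$ for all later $k$.
\item Let $J$ be the integer with $q/2^J\in(1,2]$. Apply the lemma successively with $r=q/2^{J-1},\dots,q/2,q$. This takes time $O(\kappa(q\bar R)^\beta\log q\,\log\bar R)$ and loses a factor $e^J\le q^2$.
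\end{enumerate}
Thus $\norm{\sigma_N}_q\le\varepsilon/2$ for every $N$ as in the theorem. Since $\norm{1+w}_q\ge1$,
\[
\Ren_q(\mu_{Nh}\mm\pi)\le\frac q{q-1}\log\bigl(\norm{1+w}_q+\norm{\sigma_N}_q\bigr)\le\Ren_q(\pi_h\mm\pi)+\varepsilon .
\]
Together with~\eqref{eq:renbias}, this proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $(h,N)$ be admissible. We bound $h$ from above and $Nh$ from below. Condition~\eqref{eq:stab} is not assumed here, and the auxiliary symbols of the previous subsection are free for reuse. Put $\ell_0^2=d^{(1-s)/(1+s)}$.

Since $\varepsilon\le R_0$, admissibility can be iterated. For every target in the class, it gives $\Ren_q(\pi P^{jN}\mm\pi)\le\varepsilon$ for all $j\ge0$. The next lemma turns this into a statement about one step.

\begin{lemma}\label{lem:test}
Suppose that $\Ren_q(\pi P^{jN}\mm\pi)\le\epsilon\le q^{-2}$ for all $j\ge0$. If $f$ and $Pf$ lie in $L^4(\pi)$, then
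\[
|\pi(Pf-f)|\lesssim\sqrt{\epsilon/q}\;\norm{Pf-f}_4 .
\]
\end{lemma}

\begin{proof}
The Ces\`aro averages of the densities of $\pi P^{jN}$ have a weak limit point $1+w$ in $L^q(\pi)$. The law $\pi_h=(1+w)\pi$ is invariant under $P^N$ and satisfies $\Ren_q(\pi_h\mm\pi)\le\epsilon$. The kernel $P^N$ has a positive density, so it has only one invariant law. Hence $\pi_hP=\pi_h$, and $\pi(Pf-f)=-\ip w{Pf-f}$.

The function $\varphi(w)=(1+w)^q-1-qw$ satisfies $\pi(\varphi(w))\le e^{q\epsilon}-1\le2q\epsilon$. Taylor's formula gives $\varphi(w)\gtrsim q^2w^2$ for $w\ge-1/q$. By convexity, $\varphi(w)\gtrsim q|w|\ge q|w|^{4/3}$ for $-1\le w<-1/q$. Therefore
\[
\norm{w\mathbf 1_{\{w\ge-1/q\}}}_2\lesssim\sqrt{\epsilon/q},\qquad
\norm{w\mathbf 1_{\{w<-1/q\}}}_{4/3}\lesssim\epsilon^{3/4}\le\sqrt{\epsilon/q}.
\]
H\"older's inequality completes the proof.
\end{proof}

\subsubsection{An oscillating product measure}

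Let $W(y)=(1+y^2)^{\alpha/2}$ and $\nu\propto e^{-W}$ on $\R$. We have $|W'|\le2(1+y^2)^{(\alpha-1)/2}$ and $0<W''\le2(1+y^2)^{\alpha/2-1}$. Since $\alpha\le1+s$, it follows that $W'$ is $s$-H\"older with a universal constant. Also $|W(y)-|y|^\alpha|\le1$. By Section~\ref{sec:fi}, every potential within uniform distance $1$ of $W$ satisfies~\eqref{eq:loi} with a universal constant $K_2$. Set
\[
\sigma^2=\frac\kappa{K_2},\qquad\bar h=\frac h{\sigma^2},\qquad h'=\min\{h,\ell_0^2\},\qquad
\xi=\frac{3\sigma}{\sqrt{h'}},\qquad\theta=\frac1{100}\Bigl(\frac{h'}{\ell_0^2}\Bigr)^{(1+s)/2}.
\]
By taking $K_0$ large, we can make $\ell_0/\sigma$ as small as we wish. Note that $\xi\ge1$ and $\xi^{-2}\le12\,\theta\,(\ell_0/\sigma)^2$.

Let $U(y)=W(y)+\theta\cos(\xi y)$ and $V(x)=\sum_iU(x_i/\sigma)$. By tensorization, this target satisfies~\eqref{eq:loi} with constant $\kappa$. The derivative of each summand is $s$-H\"older with constant at most
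\[
K\sigma^{-(1+s)}+2\theta\,(\xi/\sigma)^{1+s}\le\ell_0^{-(1+s)}=d^{-(1-s)/2}.
\]
Since $\sum_i|z_i|^{2s}\le d^{1-s}|z|^{2s}$, condition~\eqref{eq:holder} holds.

In the variable $y=x_i/\sigma$, each coordinate runs LMC for $\pi_1\propto e^{-U}$ with step size $\bar h$. Call this kernel $P_1$, and let $f(y)=\cos(\xi y)$. Two integrations by parts give $|\nu(f)|+|\nu(f^2)-\frac12|\lesssim\xi^{-2}$. Hence
\[
\pi_1(f)=\frac{\nu(fe^{-\theta f})}{\nu(e^{-\theta f})}\le\frac{-\theta/2+\theta^2+K\xi^{-2}}{\nu(e^{-\theta f})}\le-\frac\theta3 .
\]
Put $u=\bar h\xi^2\ge9$. Then $P_1f(y)$ is the real part of
$e^{-u}\exp\{i\xi y-i(u/\xi)W'(y)+iu\theta\sin(\xi y)\}$.
We drop the last phase, use $|\D\pi_1/\D\nu-1|\le3\theta$, and again integrate by parts twice. This gives
\[
|\pi_1(P_1f)|\le e^{-u}\bigl\{(u+3)\,\theta+K(1+u)^2\xi^{-2}\bigr\}\le\theta/12 .
\]
R\'enyi divergence is additive over products, so Lemma~\ref{lem:test} applies to $P_1$ with $\epsilon=\varepsilon/d$. It yields $\theta^2\lesssim\varepsilon/(qd)$. For large $K_0$ this rules out $h'=\ell_0^2$. Therefore $h=h'$, so $\bar h\le1$ and
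\begin{equation}\label{eq:h1}
d^sh^{1+s}=10^4\,d\,\theta^2\lesssim\varepsilon/q .
\end{equation}

\subsubsection{The time horizon}

Now take $V(x)=\sum_iW(x_i/\sigma)$. Start all coordinates but the first independently from their target laws. In the variable $y$, start the first coordinate independently and uniformly on $[0,\bar y]$, where $W(\bar y)=R_0/2$. Then $\Ren_q(\mu_0\mm\pi)\le R_0$. Hence the law $\mu$ of the first coordinate after $N$ steps satisfies $\Ren_q(\mu\mm\nu)\le1$.

Compare this coordinate with the chain that has the same initial law and the opposite drift,
\[
y_{k+1}=y_k+\bar hW'(y_k)+\sqrt{2\bar h}\,Z_k ,
\]
where the $Z_k$ are independent standard Gaussians. Let $\hat\mu$ be the law of $y_N$, and let $e_k=\E W(y_k)$. Since $W(\bar y/2)\ge W(\bar y)/4$, we have $e_0\ge R_0/16$. Using $0\le W''\le2$, $(W')^2\le4W^{1-\beta}$ and Jensen's inequality, we get
\begin{equation}\label{eq:ek}
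\bar h\,\E W'(y_k)^2\le e_{k+1}-e_k\le10\,\bar h\,e_k^{1-\beta}.
\end{equation}
The left side of~\eqref{eq:ek} is the expected KL divergence between the two transition kernels at step $k$. By the chain rule, $\KL(\hat\mu\mm\mu)\le e_N-e_0$.

Apply the Donsker--Varadhan inequality twice, with the test functions $(1-1/q)W$ and $(q-1)\log(\D\mu/\D\nu)$. Since $W(y)\ge|y|$, this gives
\[
\Bigl(1-\frac1q\Bigr)e_N-\log(Kq)\le\KL(\hat\mu\mm\nu)\le\frac q{q-1}\,\KL(\hat\mu\mm\mu)+\Ren_q(\mu\mm\nu).
\]
Rearranging, and using $R_0\ge K_0\log q$, we obtain
\[
e_N\ge\frac{q^2}{2q-1}\bigl(e_0-\log(Kq)\bigr)\ge\max\{1.2,\;0.45\,q\}\,e_0 .
\]
The right side of~\eqref{eq:ek} gives $10N\bar h\ge\int_{e_0}^{e_N}z^{\beta-1}\,\D z\gtrsim e_N^\beta$. Therefore
\begin{equation}\label{eq:T}
Nh\gtrsim\kappa\,(qR_0)^\beta .
\end{equation}
Part (a) follows from~\eqref{eq:h1} and~\eqref{eq:T}.

\subsubsection{A thick spherical shell}

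Let $k=K_3\max\{d^{2/(1+s)}/\kappa,\,\log d\}$, where $K_3$ is a large universal constant. If $K_0$ is large compared with $K_3$, then $k\le d$. With $y=|x|/\sqrt d$, define a radial potential $V$ by
\[
x\cdot\nabla V(x)=\phi(y):=
\begin{cases}
(d-8k/9)\,y^2,&y\le1,\\
d-k+ky^2/9,&1\le y\le6,\\
(d+3k)\,(y/6)^{1+s},&y\ge6 .
\end{cases}
\]
The function $\phi(y)/(yd)$ vanishes at $0$, has a universal Lipschitz constant, and is a bounded multiple of $y^s$ for $y\ge6$. Hence $|\nabla V(x)|\lesssim|x|$, and $\nabla V$ is $s$-H\"older with constant $O(d^{(1-s)/2})$. So $V(\cdot/\ell)$ satisfies~\eqref{eq:holder} for $\ell=K\ell_0$. We work with $\pi\propto e^{-V}$ and the rescaled step size $\tilde h=h/\ell^2$.

\emph{Moments.} Under $\pi$, the variable $y$ has a density proportional to $e^{-U}$, where $U'(y)=(\phi(y)-d+1)/y$. The function $U$ is convex, and $k/9\le U''\le2k$ on $[1,6]$. Its minimizer is $y_*=3\sqrt{1-1/k}\in[2,3]$. The density is therefore at most
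\[
K\sqrt k\,\exp\bigl(-ck\min\{|y-y_*|^2,\,|y-y_*|\}\bigr).
\]
Put $S=\phi(y)-d$. On $[1,6]$ we have $S=k(y^2-y_*^2)/9-1$. Elsewhere, $|S|\lesssim d(1+y^2)$ and $|y-y_*|\ge1$. Since $k\ge K_3\log d$, it follows that
\begin{equation}\label{eq:mom}
\norm S_4\lesssim\sqrt k,\qquad\var_\pi(y)\lesssim1/k,\qquad\norm y_8\lesssim1 .
\end{equation}
Integration by parts gives $\pi(S)=0$. By Cauchy--Schwarz, $\pi(|\nabla V|^2)\ge d^2/\pi(|x|^2)\gtrsim d$.

\emph{The functional inequality.} We show that $\pi$ satisfies~\eqref{eq:loi} with constant $O(d/k)$. After dilation the constant is $O(d^{2/(1+s)}/k)$, which is at most $\kappa$ when $K_3$ is large. The dilated target then belongs to the class.

If $\alpha=1$, we argue as in~\cite{Bob03}. The radius is log-concave, so its Poincar\'e constant is at most $12$ times its variance~\cite{Bob99}, which is $O(d/k)$. Decompose the variance of a function by conditioning on the direction, and apply the Poincar\'e inequality of the sphere to the conditional mean. This adds $\pi(|x|^2)/(d-1)=O(1)$ to the constant.

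If $s=1$, we prove a log-Sobolev inequality. Equip $\R\times S^{d-1}$ with the metric $\D z^2+\varphi(z)^2g_{S^{d-1}}$, where $\varphi(z)^2=d+z^2$. Consider the product of the standard Gaussian and the uniform measure. Its density with respect to the Riemannian volume is proportional to $e^{-z^2/2}\varphi^{1-d}$. The eigenvalues of its Bakry--\'Emery tensor are
\[
1-(d-1)\frac{\varphi'^2}{\varphi^2}\ge\frac34
\qquad\text{and}\qquad
\frac{d-2+\varphi'^2}{\varphi^2}-\frac{\varphi''}\varphi+\frac{z\varphi'}\varphi\ge\frac{d-3+z^2}{d+z^2}\ge\frac14 .
\]
So its log-Sobolev constant is at most $4$~\cite{BGL14}. When $s=1$, we have $U''\ge k/9$ on all of $(0,\infty)$. The monotone map $T$ from the standard Gaussian to the law of $y$ is then $3/\sqrt k$-Lipschitz~\cite{Caf00}, and $T(0)\lesssim1$. Consequently the map $(z,v)\mapsto\sqrt d\,T(z)\,v$ is $O(\sqrt{d/k})$-Lipschitz from this manifold to $\R^d$. It pushes the product measure forward to $\pi$, so $C_{\mathsf{LSI}}(\pi)\lesssim d/k$.

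\emph{The step size.} For $f(x)=|x|^2$, we have exactly $Pf-f=-2\tilde hS+\tilde h^2|\nabla V|^2$. Lemma~\ref{lem:test} and~\eqref{eq:mom} give
\[
\tilde h^2d\lesssim\sqrt{\varepsilon/q}\,\bigl(\tilde h\sqrt k+\tilde h^2d\bigr).
\]
For large $K_0$ the last term is absorbed by the left side. Hence $h\lesssim\ell_0^2\sqrt{k\varepsilon/q}\,/d=\sqrt{k\varepsilon/q}\,/\Lambda$. Together with~\eqref{eq:T}, this proves part (b).\qed

\subsection{Proof of Corollaries~\ref{cor:upper} and~\ref{cor:sharp}}

We choose $h$ through $a^2=d^sh^{1+s}$. Note that $h\le a^{2/(1+s)}$ and $h^2\Lambda=a^{4/(1+s)}$. In particular, $\mathsf B(h)\le3\kappa a^2$ whenever $a\le1$. Let $\mathfrak L=K\log^{13}(2q\kappa d/\varepsilon)$ with $K$ large.

For Corollary~\ref{cor:upper}, take $a^2=\min\{\varepsilon/q,\,q^{-13}\}/(\kappa\mathfrak L)$. Then~\eqref{eq:stab} holds, and we apply Theorem~\ref{thm:main} with $\varepsilon/2$ in place of $\varepsilon$.

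For Corollary~\ref{cor:sharp}, let $\Gamma=1$ if $s<1$ and $\Gamma=\min\{\kappa,d\}$ if $s=1$. Take $a^2=\varepsilon/(q\Gamma\mathfrak L)$. The hypothesis on $\varepsilon$ gives $q^{12}\varepsilon\kappa\le\Gamma$, and hence~\eqref{eq:stab}. If $s<1$, it also gives $\kappa h^s\le1$ and $\kappa^sa^{2(1-s)/(1+s)}\le1$. If $s=1$, it gives $\kappa h\le\kappa\sqrt\varepsilon\le\Gamma$. In both cases $\mathsf B(h)\le3\Gamma a^2$, and Theorem~\ref{thm:main} yields the upper bound. The lower bound is Theorem~\ref{thm:lower}(b) if $s=1$ and $d\ge K_0$, and Theorem~\ref{thm:lower}(a) otherwise.\qed

\section{Conclusion}\label{sec:concl}

We have found the high-accuracy complexity of LMC with a constant step size, up to logarithms, for every pair $(\alpha,s)$ covered by the main theorem of~\cite{CELSZ}. The following questions remain open.
\begin{itemize}
\item At moderate accuracy, our bounds do not match when $s<1$, or when $s=1$ and $\kappa\gg d$. Theorem~\ref{thm:lower}(b) shows that, for $0<s<1$, the answer there differs from the high-accuracy formula.
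\item For $s=0$, the upper and lower bounds differ by a factor $\kappa$ even as $\varepsilon\to0$. The gap comes from the term $\kappa h^s$ in~\eqref{eq:B}.
\item We do not know the best power of $q$ in~\eqref{eq:stab}.
\item The lower bounds take the worst initialization with a given divergence. They do not rule out faster convergence from a specially chosen start or with varying step sizes.
\end{itemize}

\appendix
\section{Additional technical lemmas}

\begin{lemma}\label{lem:kirsz}
Let $\varphi:\R^d\to\R^n$ satisfy $|\varphi(x)-\varphi(y)|\le|x-y|^s$, and let $\ell>0$. There is a smooth $\ell^{s-1}$-Lipschitz map $\varphi^{(\ell)}$ with $|\varphi-\varphi^{(\ell)}|\le3\ell^s$.
\end{lemma}

\begin{proof}
On a maximal $\ell$-separated subset of $\R^d$, the map $\varphi$ is $\ell^{s-1}$-Lipschitz. Extend it from this subset by Kirszbraun's theorem. Every point is within distance $\ell$ of the subset, so the extension is within $2\ell^s$ of $\varphi$. Then mollify at scale $\ell$.
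\end{proof}

\begin{lemma}\label{lem:aux}
The following hold in the setting of the proof of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $\varphi:\R^d\to\R$ satisfies $|\varphi(x)-\varphi(y)|\le|x-y|^s$ and $t\le h$, then $\var(\varphi(X_t)\mid X_0=x)\lesssim h^s$ for all $x$.
\item[(ii)] There is a universal $t_0\in(0,1]$ such that $\norm{\nabla Q_tf}_r\lesssim t^{-1/2}\norm f_r$ for $0<t\le t_0$ and $r\ge2$.
\item[(iii)] We have $\norm b_4^2\lesssim\Lambda$ and $\var_\pi(|b|^2)\lesssim\Lambda\min\{\kappa^s,\Lambda\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that under a Poincar\'e inequality with constant $C$, a $1$-Lipschitz function is within $O(\sqrt C)$ of its mean in $L^4$. Let $\bar X$ be the diffusion with the $1$-Lipschitz drift $b^{(1)}$, and let $\bar Q_t$ be its semigroup. The drifts of $X$ and $\bar X$ differ by at most $3$. By Girsanov's theorem, their path laws on $[0,1]$ from a common starting point have mutual densities whose moments of each fixed order are universally bounded.

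(i) For $t\le1$, the law of $\bar X_t$ given $\bar X_0=x$ satisfies a Poincar\'e inequality with constant $O(t)$, by the local Poincar\'e inequality under a curvature lower bound~\cite{BGL14}. Apply this to $\varphi^{(\sqrt h)}$. It gives a number $z$ with $\E_x|\varphi(\bar X_t)-z|^4\lesssim h^{2s}$. A change of measure and Cauchy--Schwarz give $\E_x|\varphi(X_t)-z|^2\lesssim h^s$.

(ii) The Bismut--Elworthy--Li formula~\cite{EL94}, applied in each fixed direction, gives
$|\nabla\bar Q_tg|\lesssim t^{-1/2}(\bar Q_t|g|^{3/2})^{2/3}$ for $t\le1$.
Let $f\in C_b^\infty$, put $\chi=|f|^{3/2}+\epsilon$, and define
\[
M=\sup_{0<t\le t_0}\ \sup_x\ \frac{\sqrt t\,|\nabla Q_tf(x)|}{(\bar Q_t\chi(x))^{2/3}}<\infty .
\]
Differentiate Duhamel's formula $Q_tf=\bar Q_tf+\int_0^t\bar Q_{t-u}[(b-b^{(1)})\cdot\nabla Q_uf]\,\D u$. This gives
\[
|\nabla Q_tf|\lesssim(\bar Q_t\chi)^{2/3}\Bigl(t^{-1/2}+M\int_0^t\frac{\D u}{\sqrt{u(t-u)}}\Bigr).
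\]
Hence $M\lesssim1+M\sqrt{t_0}$, and so $M\lesssim1$ when $t_0$ is small. Let $\epsilon\to0$. A change of measure gives $\bar Q_t|f|^{3/2}\lesssim(Q_tf^2)^{3/4}$. Thus $|\nabla Q_tf|^2\lesssim t^{-1}Q_t(f^2)$, and the claim follows because $Q_t$ contracts $L^{r/2}$.

(iii) The second identity in~\eqref{eq:lz} gives $t\norm b_4\lesssim\sqrt{dt}+t\,(dt)^{s/2}$ for every $t>0$. The choice $t=d^{(1-s)/(1+s)}$ proves the first bound. If $X'$ is an independent copy of $X_0$, then
\[
\var_\pi(|b|^2)^{1/2}\le2\norm b_4\,\bigl\lVert\,|b(X_0)|-|b(X')|\,\bigr\rVert_4 .
\]
The last norm is at most $2\norm b_4$. It is also $O(\kappa^{s/2})$, because $|b|$ is within $3\kappa^{s/2}$ of the $\kappa^{(s-1)/2}$-Lipschitz function $|b^{(\sqrt\kappa)}|$.
\end{proof}

\end{document}
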